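# Optimal Mechanical Control of Transparency and Fano Resonances in a Macroscopic Four-Mirror Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which probe line shapes can be produced by acting on the mirrors of a linearized optomechanical cavity, and the exact noise that each one costs. At any nonzero coupling, stable mechanical pumping reproduces any continuous line shape on a finite band to any accuracy, with no advance knowledge of the probe. The added noise is, at every frequency, the least possible for any mechanical control, including nonlinear, time-dependent and measurement-based control. Complete transparency can be placed at any finite set of frequencies, and a window can be widened with no noise penalty at its center. We also find the sharp threshold below which no mechanical control lets the window of a critically coupled cavity preserve entanglement.

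**Keywords:** Fano resonance, optomechanically induced transparency, mechanical driving, four-mirror cavity, quantum noise

## I. Introduction

When a narrow resonance interferes with a broad background, the spectrum takes the asymmetric form described by Fano [1]. Such profiles occur in atoms, nanostructures and metamaterials, and their steep dispersion is used for sensing and slow light [2]. In cavity optomechanics the narrow resonance is a vibrating mirror. It gives rise to optomechanically induced transparency (OMIT) [3,4] and to single and double Fano resonances [5]. The depth of these features is set by the cooperativity $C$, which is small for heavy mirrors unless the optical pump is very strong [6].

An external force on the mirror offers a way around weak coupling [7]. Pramanik, Yellapragada, Singh and Anantha Lakshmi [8] showed that two such forces produce transparency and tunable double Fano profiles in a macroscopic four-mirror cavity with negligible $C$. The forces must, however, match the frequency, amplitude and phase of the probe, so the scheme cannot transmit an unknown signal. Mechanical gain and parametric driving do change the response to an unknown signal [9–11]. In particular, Yan *et al.* [9] obtained complete transparency in the mean field by cancelling the mechanical damping $\gamma$. At weak coupling this gives a window of half-width $C\gamma/2$.

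Noise decides whether such a window is useful. Quantum limits are known for linear amplifiers [12] and linear mirror feedback [13], but nonlinear amplifiers can behave differently [14]. Thermal requirements are known for particular OMIT devices [15,16], and noise thresholds are known for entanglement generation between oscillators [17]. To our knowledge, the optimum of OMIT over all mechanical controls has not been determined.

In this work we solve that problem for the linearized cavity of Ref. [8], with no rotating-wave or adiabatic approximation. We bound the noise of every line shape under every mechanical control (Result 1). We construct a stable control that produces the line shape and meets the bound (Result 2). We then find when the induced signal is necessarily classical (Result 3).

Section II presents the model and the three derivations. Section III applies them to complete transparency, double Fano resonances and the macroscopic cavity of Ref. [8]. Section IV concludes.

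## II. Model and Theory

The four-mirror cavity has one optical mode and two movable mirrors, with frequencies $\omega_{mj}$, dimensionless positions $Q_j$ and couplings $G_j$ [8]. We set $\hbar=1$, work in the frame of the optical pump, and linearize about its intracavity amplitude $a_s$. With $q_j=Q_j/\sqrt{\omega_{mj}}$ and $h_j=G_j|a_s|\sqrt{\omega_{mj}}$, the Hamiltonian is

$$
H=H_{\rm opt}+H_{\rm bath}+H_M(t)-\sum_{j=1,2}q_j\left[h_j(a+a^\dagger)+\xi_j\right]. \tag{1}
$$

Here $H_{\rm opt}$ describes the cavity and its ports. The effective detuning is $\Delta>0$ and the amplitude decay rate is $\kappa$, of which a fraction $\eta$ belongs to the probe port. Reference [8] has $\eta=1$. The forces $\xi_j$ come from independent Ohmic baths with a common damping rate $\gamma$ and thermal occupation $n(\omega)$.

The term $H_M(t)$ is an **arbitrary** Hamiltonian for the mirrors and any auxiliary systems, which together we call the controller. It covers forces, parametric pumps, qubits, auxiliary cavities, and measurements of the mirrors with feedback. We require only that the controller start uncorrelated with the light and the baths, and that it interact with them solely through Eq. (1).

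Let $h^2=h_1^2+h_2^2>0$, $q=\sum_jh_jq_j/h$ and $\xi=\sum_jh_j\xi_j/h$. The orthogonal mirror coordinate does not couple to the light, and its bath is independent of $\xi$. We therefore count that bath as part of the controller. The remaining interaction is $-q[h(a+a^\dagger)+\xi]$.

We use $O(t)=\int d\omega\,e^{-i\omega t}O(\omega)/\sqrt{2\pi}$ and define

$$
\alpha=\kappa-i(\Delta+\omega),\quad \beta=\kappa+i(\Delta-\omega),\quad
C=\frac{h^2}{\kappa\gamma\omega},\quad \sigma=\frac{\kappa^2}{|\alpha|^2}. \tag{2}
$$

Thus $C$ is the summed cooperativity of the two mirrors, and $\sigma$ measures Stokes scattering. From the probe input $a_{\rm in}$ and the vacuum input $v$ of the loss port, we form

$$
c=\sqrt\eta\,a_{\rm in}+\sqrt{1-\eta}\,v,\qquad c_\perp=\sqrt{1-\eta}\,a_{\rm in}-\sqrt\eta\,v .
$$

For every control, the Heisenberg equations give

$$
a(\omega)=\frac{\sqrt{2\kappa}\,c(\omega)+ihq(\omega)}{\beta},\qquad a_{\rm out}=\sqrt{2\kappa\eta}\,a-a_{\rm in}. \tag{3}
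$$

In the interaction picture of $H_{\rm opt}+H_{\rm bath}$, the Hamiltonian is $H_M(t)-qF(t)$. The free force is

$$
F(\omega)=h\sqrt{2\kappa}\left[\frac{c(\omega)}{\beta}+\frac{c^\dagger(-\omega)}{\alpha}\right]+\sqrt{2\gamma\omega}\,f(\omega),\qquad \omega>0, \tag{4}
$$

with $F(-\omega)=F^\dagger(\omega)$. The field $f$ is a canonical thermal field with occupation $n$.

The detector selects a mode $B=\int d\omega\,\varphi^*a_{\rm out}$, where $\varphi$ is normalized and supported at $\omega>0$. Its noise is the photon number

$$
N=\langle B^\dagger B\rangle-|\langle B\rangle|^2
$$

with the probe off, which we assume finite. Its linear response to a probe at frequency $\omega$ is $\langle[B,a_{\rm in}^\dagger(\omega)]\rangle$. Wherever $\varphi\ne0$, we write

$$
\langle[B,a_{\rm in}^\dagger(\omega)]\rangle=\varphi^*(\eta E-1),\qquad E=\frac{2\kappa}{\beta}(1-u). \tag{5}
$$

For a stationary control, $\eta E-1$ is the reflection amplitude. The function $E$ is the usual normalized anti-Stokes field [5,8], here taken per unit change of the probe with the control held fixed. The empty cavity has $u=0$, and complete transparency means $u=1$.

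*Lower bound on the noise.* The argument extends that of Caves [12] by a projection of the kind used in quantum Cramér–Rao bounds [18]. Let $e$ be an input mode with thermal occupation $n_e$, which is zero for optical modes. The state obeys $(n_e+1)\rho e^\dagger=n_ee^\dagger\rho$. Hence, for any operator $O$,

$$
\langle e^\dagger O\rangle=n_e\langle[O,e^\dagger]\rangle,\qquad \langle Oe^\dagger\rangle=(n_e+1)\langle[O,e^\dagger]\rangle. \tag{6}
$$

Define $x_e=\langle[B,e^\dagger]\rangle$ and $y_e=\langle[e,B]\rangle$, and write

$$
B-\langle B\rangle=\sum_e(x_ee+y_ee^\dagger)+R .
$$

The remainder $R$ has zero mean commutator with every $e$ and $e^\dagger$. By Eq. (6) and its adjoint, it is uncorrelated with them in either order. Since $[B,B^\dagger]=1$,

$$
\begin{aligned}
N&=\sum_e\left[n_e|x_e|^2+(n_e+1)|y_e|^2\right]+\langle R^\dagger R\rangle,\\
N+1&=\sum_e\left[(n_e+1)|x_e|^2+n_e|y_e|^2\right]+\langle RR^\dagger\rangle .
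\end{aligned} \tag{7}
$$

We now show that the line shape alone fixes several of these coefficients. Equation (3) gives $B=B_0+B_1$, with

$$
B_0=\int d\omega\,\varphi^*\left[\sqrt\eta\left(\frac{2\kappa}{\beta}-1\right)c-\sqrt{1-\eta}\,c_\perp\right],\qquad
B_1=ih\sqrt{2\kappa\eta}\int d\omega\,\frac{\varphi^*q}{\beta}. \tag{8}
$$

A field that commutes with $F(t)$ at all times commutes with the interaction-picture evolution. It therefore commutes with the Heisenberg operator $q$, and so with $B_1$. By Eq. (4), three such fields are

$$
c_\perp^\dagger(\omega),\qquad c^\dagger(\omega)-\frac{\kappa\sqrt C}{\beta}f^\dagger(\omega),\qquad c(-\omega)+\frac{\kappa\sqrt C}{\alpha}f^\dagger(\omega). \tag{9}
$$

The first, together with Eq. (5), gives $\langle[B_1,c^\dagger(\omega)]\rangle=-2\kappa\sqrt\eta\,\varphi^*u/\beta$. The other two then give the bath and Stokes coefficients. Altogether,

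$$
\begin{aligned}
x_{c(\omega)}&=\varphi^*\sqrt\eta\,(E-1), & x_{c_\perp(\omega)}&=-\varphi^*\sqrt{1-\eta},\\
x_{f(\omega)}&=-2\varphi^*u\sqrt{\eta/C}, & y_{c(-\omega)}&=-2\kappa\sqrt\eta\,\varphi^*u/\alpha .
\end{aligned} \tag{10}
$$

All other terms in Eq. (7) are nonnegative. Dropping them, we obtain $N\ge\int|\varphi|^2N_1\,d\omega$ and $N\ge\int|\varphi|^2N_2\,d\omega$, where

$$
N_1=4\eta|u|^2\left(\frac nC+\sigma\right),\qquad
N_2=\eta\left(|E-1|^2-1\right)+4\eta|u|^2\,\frac{n+1}{C}. \tag{11}
$$

**Result 1.** *These two inequalities hold for every mechanical control and every detected mode. For a stationary control, taking $\varphi$ narrow shows that the noise spectrum obeys*

$$
N(\omega)\ge N_{\min}(\omega)\equiv\max\{N_1(\omega),N_2(\omega)\}. \tag{12}
$$

*A control that attains the bound.* We add static springs that bring both mirrors to a common frequency $\Omega$. The coordinate $q$ then decouples from the orthogonal one. Next we couple $q$ to a continuum of oscillators $d_\nu$ in their vacuum state. For a real function $J(\nu)$, the added Hamiltonian is

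$$
H_c=\int_0^\infty d\nu\left[\,\mathrm{sgn}J(\nu)\;\nu\,d_\nu^\dagger d_\nu-\sqrt{|J(\nu)|/\pi}\;q\,(d_\nu+d_\nu^\dagger)\right]. \tag{13}
$$

Where $J>0$ this is a Caldeira–Leggett bath [19], and where $J<0$ it is Glauber's inverted-oscillator amplifier [20]. The inverted oscillators are produced by coherent pumping. An ordinary oscillator of frequency $\nu$, coupled through $q(de^{2i\nu t}+d^\dagger e^{-2i\nu t})$, has frequency $-\nu$ in the frame of the pump.

Eliminating the $d_\nu$ gives a force $\Sigma(\omega)q+F_c$, with

$$
\Sigma(\omega)=\int_0^\infty\frac{d\nu}{\pi}\frac{2\nu J(\nu)}{\nu^2-(\omega+i0)^2},\qquad \mathrm{Im}\,\Sigma=J. \tag{14}
$$

For $\omega>0$, the noise $F_c(\omega)$ equals $\sqrt{2|J|}\,d_\omega$ if $J>0$ and $\sqrt{2|J|}\,d_\omega^\dagger$ if $J<0$. Its normally ordered spectrum is therefore $2[-J]_+$, where $[x]_+=\max(x,0)$. Equation (3) now gives

$$
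Dq=F+F_c,\qquad D=D_0-h^2K-\Sigma,\qquad u=-\frac{ih^2}{\beta D}, \tag{15}
$$

where $D_0=\Omega^2-\omega^2-i\gamma\omega$ and $K=i/\beta-i/\alpha$.

Call a function $D$ *admissible* if it has the following properties:

- It is analytic and has no zeros in some half-plane $\mathrm{Im}\,\omega>-\epsilon$, with $\epsilon>0$.
- It satisfies $D(-\omega^*)=D(\omega)^*$.
- At large $|\omega|$ it has the form $-\omega^2-i\gamma'\omega+\text{const}+O(1/\omega)$.

Every admissible $D$ can be realized. The required $\Sigma=D_0-h^2K-D$ is a sum of a real constant, an Ohmic term $i(\gamma'-\gamma)\omega$, and a decaying function analytic in the upper half-plane. The constant is a static spring. The Ohmic term is the usual high-cutoff limit of Eq. (14), and the decaying function has the form (14) by the Kramers–Kronig relation. Because $1/D$ has no poles on or above the real axis, the controlled system is stable.

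The normally ordered output noise is $2\kappa\eta h^2/|\beta|^2$ times the normally ordered spectrum of $q$. Equations (4) and (15) give

$$
N=4\eta|u|^2\left(\frac nC+\sigma+\frac{\kappa}{h^2}[-J]_+\right). \tag{16}
$$

Here $-J=\gamma\omega+h^2\,\mathrm{Im}K+\mathrm{Im}D$. We substitute

$$
\kappa\,\mathrm{Im}K=\frac{\kappa^2}{|\beta|^2}-\sigma,\qquad
\mathrm{Im}D=-\frac{h^2\,\mathrm{Re}(\beta u)}{|\beta u|^2},\qquad
|E-1|^2-1=\frac{4\kappa^2|u|^2-4\kappa\,\mathrm{Re}(\beta u)}{|\beta|^2},
$$

and find $4\eta|u|^2\kappa(-J)/h^2=N_2-N_1$. Thus $N=N_1+[N_2-N_1]_+=N_{\min}$ at every positive frequency.

It remains to show that admissible functions give all line shapes. A similar freedom on finite bands is known for active optical media [21]. We use Mergelyan's theorem [22]: on a compact subset of the plane with connected complement and empty interior, every continuous function is a uniform limit of polynomials.

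Let $u_*$ be continuous on a compact interval $I\subset(0,\infty)$. After an arbitrarily small change, which preserves any finite set of nonzero values, we may assume that $u_*$ has no zeros. Then

$$
p_*=\log\frac{-ih^2}{\beta u_*D_0}
$$

has a continuous branch on $I$. The map $s=1/(\Omega-i\omega)$ sends $I$ and $-I$ to two disjoint, mutually conjugate circular arcs. We approximate $p_*/s^4$ on the first arc, and its conjugate on the second, by a single polynomial $P(s)$. Replacing $P(s)$ by $[P(s)+P(s^*)^*]/2$ makes its coefficients real.

Adding a real Lagrange interpolation polynomial removes the error at any finite set of points and their conjugates. This correction tends to zero with the approximation error. Finally,

$$
D=D_0\exp[s^4P(s)] \tag{17}
$$

is admissible, and its line shape (15) is as close to $u_*$ as desired.

**Result 2.** *For every $h>0$ and every continuous $u_*$ on $I$, there is a stable linear mechanical control whose line shape is uniformly as close to $u_*$ as desired. It can match $u_*$ exactly at any finite set of frequencies where $u_*\neq0$. Its noise equals $N_{\min}$, evaluated for the realized line shape, at every positive frequency.*

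*When the induced signal is classical.* A channel is entanglement breaking if it amounts to measuring the input and preparing an output from the result [23]. This criterion was applied to a fixed optomechanical network in Ref. [16]. The idea of reading thermal noise as the noise of a measurement is taken from Ref. [17].

Let the probe occupy a mode $A=\int d\omega\,\psi^*a_{\rm in}$, with $\psi$ normalized and supported at $\omega>0$. Its state is arbitrary. Suppose the empty cavity does not connect $A$ to $B$, so that

$$
[B_0,A^\dagger]=\int d\omega\,\varphi^*\left(\frac{2\eta\kappa}{\beta}-1\right)\psi=0. \tag{18}
$$

Any transmission from $A$ to $B$ is then induced by the mirrors. We split Eq. (4) as $F=kA+F'+\zeta$, with $k=h\sqrt{2\kappa\eta}\,\psi/\beta$. The term $F'$ contains the other positive-frequency optical modes, and $\zeta$ contains the Stokes and thermal terms.

The Gaussian field $\zeta$ is independent of $A$, $F'$ and $B_0$. Its antinormally ordered spectrum is $2\gamma\omega(n+1)$, and its normally ordered spectrum is $S=(2h^2/\kappa)(n/C+\sigma)$. Define

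$$
\Theta=\int d\omega\,\frac{|k|^2}{S}=\int d\omega\,|\psi|^2\,\frac{\eta\kappa^2/|\beta|^2}{n/C+\sigma}. \tag{19}
$$

If $\Theta\le1$, the Cauchy–Schwarz inequality shows that the kernel $S(\omega)\delta(\omega-\omega')-k(\omega)k^*(\omega')$ is positive semidefinite. Let $M$ be its square root. With independent vacuum inputs $A'$, $e_1$ and $e_2$, the field

$$
k(\omega)A'^\dagger+\sqrt{2\gamma\omega(n+1)}\,e_1(\omega)+\int d\omega'\,M(\omega,\omega')\,e_2^\dagger(\omega') \tag{20}
$$

has the same commutators and Gaussian correlations as $\zeta$. Substituting it for $\zeta$ leaves the channel unchanged.

After this substitution, the probe enters $F$ only through $Z=A+A'^\dagger$. By Eq. (18), it does not enter $B_0$ at all. The operator $Z$ commutes with $Z^\dagger$ and with every other operator on which $B$ depends. Measuring $Z$ beforehand, which is heterodyne detection of the probe, therefore does not alter the output.

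**Result 3.** *If Eq. (18) holds and $\Theta\le1$, the channel from $A$ to $B$ is entanglement breaking for every mechanical control.*

Results 1 and 3 use only the interaction term of Eq. (1). Rescaling $q_j$ by $\sqrt{\gamma_j}$ extends both to any number of mirrors with unequal damping rates and a common temperature, with $C=\sum_jh_j^2/(\kappa\gamma_j\omega)$.

## III. Results and Discussion

We begin with complete transparency. Setting $u=1$ and $E=0$ in Eq. (12) gives its exact cost,

$$
\boxed{\;N_T=4\eta\left[\frac nC+\max\left\{\frac1C,\ \frac{\kappa^2}{\kappa^2+(\Delta+\omega)^2}\right\}\right].} \tag{21}
$$

By Result 2, this value can be attained simultaneously at any finite set of frequencies, however small $C$ is. The two quantum contributions enter through their maximum rather than their sum. The reason is that Stokes scattering already supplies part of the gain needed to offset the mechanical loss. At $C\sigma=1$ it supplies all of it, which is the mechanism of perfect OMIT found in Ref. [24].

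The forces of Refs. [7,8] shift $q$ by a c-number. They leave both $u$ and $N$ at their undriven values, and the resulting dip is a cancellation of one particular probe field. Each profile in Ref. [8] is nevertheless a continuous function of frequency. Result 2 therefore reproduces it, to any accuracy, as a transfer function that acts on unknown probes.

Next we give windows and Fano resonances in closed form. For positive $\lambda,\mu,\nu_k,w_k$, and positive weights $b_k$ with $\sum_kb_k=1$, take

$$
\frac1D=\frac{\Delta^2-\omega^2-2i\lambda\omega}{\Delta^2-\omega^2-2i\mu\omega}\,\sum_k\frac{b_k}{\nu_k^2-\omega^2-2iw_k\omega}. \tag{22}
$$

For $\mathrm{Im}\,\omega\ge0$ and $\omega\neq0$, each term of the sum has positive real part after multiplication by $-i\omega$. At $\omega=0$ the sum is positive. It therefore has no zeros on or above the real axis, and $D$ is admissible. For large $\lambda$ and $\mu$, the prefactor is close to $\lambda/\mu$ in the band of interest, so it acts as a reduction of the mirror mass.

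With a single term, we choose $\nu_1=\Delta$ and $\lambda/\mu=2w_1/(C\gamma)$, where $C=C(\Delta)$. Then $u(\Delta)=1$ exactly. For $w_1\ll\kappa,\Delta,\lambda,\mu$, the window is

$$
u\simeq\frac{w_1}{w_1-i(\omega-\Delta)}. \tag{23}
$$

Its half-width $w_1$ is a free parameter, whereas damping cancellation alone [9] gives $C\gamma/2$. The noise at its center is $N_T$ for every $w_1$.

With several terms, let $\varrho_k=(\nu_k-\Delta)/\kappa$ and choose

$$
\frac\lambda\mu\,b_k=\frac{2w_k(1+\varrho_k^2)}{\gamma\,C(\nu_k)} .
$$

For narrow, well-separated resonances and large $\lambda,\mu$, we keep only the $k$th pole near $\omega=\nu_k$. Equations (5) and (15) then give

$$
\mathrm{Re}\,E\simeq\frac{2}{1+\varrho_k^2}\,\frac{(z+\varrho_k)^2}{1+z^2},\qquad z=\frac{\omega-\nu_k}{w_k}. \tag{24}
$$

This is the Fano formula with full contrast. Two terms give a double Fano resonance whose positions and widths are set independently of the coupling.

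This control also has less noise than assigning one mirror to each resonance. In that arrangement, Eq. (21) applies to each mirror with its own cooperativity. Here both mirrors contribute to both resonances. For equal couplings and $C\sigma\le1$, the noise at each transparency point is halved.

We now show that Result 3 is sharp for a critically coupled cavity, $\eta=1/2$. Let $|\psi|^2$ be symmetric about $\omega=\Delta$, and take $\varphi=\psi\beta^*/|\beta|$. The integrand of Eq. (18) is then odd about $\Delta$, so Eq. (18) holds. As the packet narrows, $\varphi\to\psi$ and $\Theta\to1/[2(n/C+\sigma)]$.

Choose a control from Result 2 with real $u(\Delta)=u_0$, where $0<u_0\le C/(1+C)$. At $\omega=\Delta$,

$$
N_2-N_1=2\left[u_0^2(1+1/C-\sigma)-u_0\right]<0 .
$$

The channel is Gaussian and phase insensitive, with amplitude $\tau\to-u_0$ and noise $N\to2u_0^2(n/C+\sigma)$. Such a channel is entanglement breaking exactly when $N\ge|\tau|^2$ [23]. A narrow-band probe can therefore keep its entanglement if

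$$
\frac nC+\frac{\kappa^2}{\kappa^2+4\Delta^2}<\frac12 . \tag{25}
$$

If the inequality is strictly reversed, Result 3 rules this out for every mechanical control. For resolved sidebands the threshold is $C=2n$. Mechanical control can thus reshape the window freely, but it cannot move this threshold.

Finally, consider the cavity of Ref. [8] with a balanced beam splitter. It has 14.5 g mirrors, 35 mm arms and a 10 μW pump at 1064 nm. Its rates are $\Delta/2\pi=\omega_{mj}/2\pi=10$ MHz, $\kappa/2\pi=1$ MHz and $\gamma/2\pi=10$ kHz. Direct substitution gives

$$
G_j\approx1.4\times10^{-4}\ {\rm s}^{-1},\qquad |a_s|^2\approx1.7\times10^5,\qquad C\approx1.6\times10^{-14}.
$$

At 300 K we have $n\approx6\times10^5$, so $N_T\approx1.6\times10^{20}$ photons per mode and $\Theta\approx3\times10^{-20}$. Even at zero temperature, $N_T\approx2.5\times10^{14}$. Reference [8] suggested that mechanical driving might reveal quantum effects in such a cavity. At room temperature, no mechanical control can make its mirrors relay a quantum state of the probe.

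These results have the following limits. They concern the linearized model with a fixed optical pump. A window of width $w_1$ adds of order $w_1N_T/(\eta\kappa)$ photons to the cavity, and this must remain small compared with $|a_s|^2$, a severe restriction for the parameters above. The reservoir (13) is an idealized continuum, and the approximation (17) may require large gain outside the chosen band. Controls that act directly on the light, such as optical feedback [25], are not covered.

## IV. Conclusion

We have found the exact relation between line shape and noise for mechanical control of a linearized four-mirror cavity. At arbitrarily weak coupling, stable mechanical pumping gives complete transparency and multiple Fano resonances for unknown probes. More generally, it approximates any continuous profile on a finite band. Its noise is given by Eq. (12), and no nonlinear or measurement-based control of the mirrors does better. The cooperativity, temperature and sideband resolution fix that noise, and through Eq. (25) they decide whether the window can preserve entanglement.
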